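\documentclass[nofootinbib,onecolumn,prd]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}

\begin{document}

\title{Higgs Effective Field Theory to All Loops\\ at Second Order in the Curvature of Field Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective action of scalar fields on an arbitrary manifold $\MM$ is computed in closed form at every loop order, to second order in the curvature and the potential. Both divergent and finite parts are obtained, for any number of external legs. The geometric one-loop divergence of Higgs Effective Field Theory (HEFT) is the first member of the series. At second order, the $L$-loop two-body amplitudes measure $\nabla^{L-1}R$, and they are all finite if and only if this tensor vanishes at the vacuum. The sum over loops gives the cross section for producing any number of Higgs and Goldstone bosons. It grows as $\exp[s/(4\pi\ell)^2]$, where $\ell$ is the distance to the nearest singularity of the curvature in complexified field space.
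\end{abstract}
\maketitle

\section{Introduction}

The measured couplings of the Higgs boson are close to their Standard Model (SM) values. Deviations are described by Higgs Effective Field Theory (HEFT)~\cite{Feruglio,GT}, in which the Higgs boson and three Goldstone bosons are coordinates on a manifold $\MM$. Alonso, Jenkins and Manohar~\cite{AJM} showed that the SM corresponds to a flat $\MM$ and that $W_L$ scattering measures the Riemann tensor $R$ at the vacuum. They also wrote the one-loop divergence in $d=4-2\epsilon$ dimensions as
\begin{align}
\Gamma^{(1)}_{\rm div}=\frac{1}{16\pi^2\epsilon}\int\rd^4x\ {\rm tr}\left[\frac14X^2+\frac1{24}Y_{\mu\nu}Y^{\mu\nu}\right],
\label{oneloop}
\end{align}
which is the geometric form of 't~Hooft's formula~\cite{tHooft}. The matrices $X$ and $Y_{\mu\nu}$, defined below, are linear in the curvature, the potential and the gauge field strength.

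Gauge boson and fermion loops have since been included at one loop~\cite{BCCKK,AKS}. For scalar loops on a general manifold, the counterterms are known through two loops from the work of Jenkins, Manohar, Naterop and Pag\`es~\cite{JMNP1,JMNP2}. Alonso and West~\cite{AW} set up the covariant expansion at any loop order and evaluated the two-loop effective potential. Beyond two loops there are anomalous dimensions of individual operators in $\phi^4$ theory~\cite{CHMR}, and there is the recursion of Polyakov and Vladimirov~\cite{PV} for the leading logarithms of the four-point amplitude. The leading logarithm at $L$ loops is of order $R^{L+1}$ and contains no derivatives of $R$.

When $\MM$ is a small deformation of flat space, the largest terms at a given loop order are those with the fewest powers of the curvature, namely two. In this paper we compute these terms for every $L$. The main result is Eq.~(\ref{main}), whose divergent part is Eq.~(\ref{div}). For $L=1$ it gives all of Eq.~(\ref{oneloop}). For $L=2$ it gives the second-order counterterms of Ref.~\cite{JMNP1}, together with the finite parts. For $L\ge3$ it is, to our knowledge, new. Terms of third and higher order are not computed.

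The expansion is the one used at one loop by Barvinsky and Vilkovisky~\cite{BV}. Summing graphs with two vertices and any number of lines goes back to work on non-polynomial Lagrangians~\cite{Efimov,Fradkin}, and Ecker and Honerkamp~\cite{EH} formulated it covariantly for pions. The sum can be done on a general manifold because, in geodesic coordinates, each vertex splits into three pieces which do not interfere.

The imaginary part of the result is the cross section into any number of scalars. Multiparticle processes limit the range of validity of HEFT~\cite{FR,CL}. Cohen, Craig, Lu and Sutherland~\cite{CCLS} gave the contact amplitudes linear in the curvature, and related multi-Higgs production to the radius of convergence of the curvature in the Higgs field. Alonso, Chattopadhyay and Ingoldby~\cite{ACI} summed over both Higgs and Goldstone final states for amplitudes generated by the potential, neglecting the curvature. Here the sum over all final states is carried out for the curvature.

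The vertices are derived in Sec.~\ref{sec:vert} and the effective action in Sec.~\ref{sec:loops}. Section~\ref{sec:amp} treats scattering on a general manifold, and Sec.~\ref{sec:heft} applies the results to HEFT.

\section{Expansion in the Curvature}\label{sec:vert}

Consider $N$ real scalars with
\begin{align}
\mathscr L=\frac12g_{ij}(\phi)D_\mu\phi^iD^\mu\phi^j-V(\phi).
\end{align}
As in Ref.~\cite{AJM}, only scalars propagate in loops. The gauge fields are external, and $V$ may depend on other external fields, such as the fermion bilinears of the Yukawa couplings. From now on tensor indices refer to an orthonormal frame, and a unit sphere has $R_{abcd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}$.

The \emph{order} of a term is the number of factors of $R$, $V$ and the gauge field strength that it contains, each with any number of derivatives. No expansion is made in $\phi$ or $D_\mu\phi$. Commuting two covariant derivatives raises the order by one. Equation~(\ref{oneloop}) is exactly of second order.

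The fluctuation $\zeta$ is defined by the geodesic $\phi_\lambda=\exp_\phi(\lambda\zeta)$, which runs from the background field at $\lambda=0$ to the full field at $\lambda=1$~\cite{Honerkamp,AFM}. Both $\partial_\mu\phi_\lambda$ and the Killing vectors of the gauge group are Jacobi fields along this geodesic, and hence so is $J_\mu=D_\mu\phi_\lambda$~\cite{JMNP2}. In a parallel frame,
\begin{align}
\frac{\rd^2J_\mu}{\rd\lambda^2}=-\sum_{m\ge0}\frac{\lambda^m}{m!}K_mJ_\mu,\qquad
(K_m)_{ab}=\zeta^c\zeta^d\,\nabla_\zeta^mR_{acbd},
\end{align}
where $\nabla_\zeta^m=\zeta^{a_1}\cdots\zeta^{a_m}\nabla_{a_1}\cdots\nabla_{a_m}$. The initial values are $J_\mu(0)=D_\mu\phi$ and $J_\mu'(0)=\DD_\mu\zeta$, where $\DD_\mu$ is covariant under gauge and frame transformations. Integrating twice gives
\begin{align}
J_\mu(1)=D_\mu\phi+\DD_\mu\zeta-\sum_{m\ge0}K_m\left[\frac{D_\mu\phi}{(m+2)!}+\frac{(m+1)\,\DD_\mu\zeta}{(m+3)!}\right]+O(R^2).
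\end{align}
The kinetic term is $\frac12J_\mu(1)\cdot J^\mu(1)$.

Write $\DD_\mu=\partial_\mu+N_\mu$, with $N_\mu$ an antisymmetric matrix. Its field strength $Y_{\mu\nu}=[\DD_\mu,\DD_\nu]$ is the sum of $R_{abcd}D_\mu\phi^cD_\nu\phi^d$ and a term linear in the gauge field strength~\cite{AJM}. We choose the frame in radial gauge, so that $N_\mu$ is of first order. The free Lagrangian is then $\frac12(\partial\zeta)^2$, and the first-order vertex with $n$ quantum fields is
\begin{align}
\mathscr L_n=A+B^\mu_a\,\partial_\mu\zeta^a+C_{ab}\,\partial_\mu\zeta^a\partial^\mu\zeta^b .
\label{vertex}
\end{align}
Collecting powers of $\zeta$, one finds for $n\ge3$
\begin{align}
A&=-\frac1{n!}\left[\nabla_\zeta^nV+(K_{n-2})_{ab}D_\mu\phi^aD^\mu\phi^b\right],\nonumber\\
B^\mu_a&=-\frac{2(n-1)}{n!}(K_{n-3})_{ab}D^\mu\phi^b,\qquad
C_{ab}=-\frac{n-3}{(n-1)!}(K_{n-4})_{ab},
\label{ABC}
\end{align}
with $C=0$ for $n=3$. For $n=2$ the same expression for $A$ holds and defines $X$ through $A=\frac12X_{ab}\zeta^a\zeta^b$, while $B^\mu_a=N^\mu_{ab}\zeta^b$ and $C=0$. The cases $n=3,4$ agree with the first-order terms in Ref.~\cite{JMNP2}.

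The antisymmetry of the Riemann tensor and of $N_\mu$ implies, for every $n$,
\begin{align}
\zeta^aB^\mu_a=0,\qquad \zeta^aC_{ab}=0 .
\label{transverse}
\end{align}
The first relation was noted for $n=3,4$ in Ref.~\cite{JMNP2}.

The coefficients $A$, $B$ and $C$ are homogeneous polynomials in $\zeta$. For two polynomials of degree $m$ with symmetric coefficient tensors, we use the Fock space inner product~\cite{Bargmann}
\begin{align}
\ip PQ=m!\,P_{a_1\ldots a_m}Q_{a_1\ldots a_m},\qquad \|P\|^2=\ip PP ,
\label{inner}
\end{align}
which counts the Wick contractions between $P$ and $Q$. Multiplication by $\zeta^a$ is adjoint to $\partial/\partial\zeta^a$.

\section{Radiative Corrections to All Loop Orders}\label{sec:loops}

The effective action is the sum of one-particle irreducible graphs with no external $\zeta$ lines. Masses belong to $V$ and are treated as insertions, so the propagator is
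\begin{align}
G(x)=\frac{\Gamma(d/2-1)}{4\pi^{d/2}(-x^2+i0)^{d/2-1}} .
\end{align}
This is no restriction for the divergences, which are polynomial in the masses. The finite parts apply at momenta large compared with the masses.

In dimensional regularization the measure does not contribute, and a line that begins and ends at the same vertex gives zero. Such a tadpole is a pure power divergence and conceals no logarithm. All graphs with one vertex therefore vanish. This removes the second-order vertices, and also the lower-loop counterterms, which start at second order. What remains is a pair of first-order vertices joined by $n$ lines,
\begin{align}
\Gamma^{(L)}=\frac i2\int\rd^dx\,\rd^dy\ \langle0|T\,\mathscr L_n(x)\mathscr L_n(y)|0\rangle,\qquad n=L+1 .
\label{banana}
\end{align}
The relation $n=L+1$ is used throughout. A delta function from differentiating one propagator turns the other lines into tadpoles, so the integrand may be simplified at $x\ne y$.

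Let $w_\mu=\partial_\mu\ln G(x-y)$, and define
\begin{align}
\chi_\mu(x)=\partial_\mu\zeta(x)-w_\mu\zeta(x),\qquad
\chi_\mu(y)=\partial_\mu\zeta(y)+w_\mu\zeta(y).
\label{shift}
\end{align}
The contraction of $\chi$ at one point with $\zeta$ at the other vanishes. The contraction of $\chi^a_\mu(x)$ with $\chi^b_\nu(y)$ is $\delta^{ab}GW_{\mu\nu}$, where, setting $y=0$,
\begin{align}
W_{\mu\nu}=-\partial_\mu\partial_\nu\ln G=\frac{d-2}{x^2}\left(\eta_{\mu\nu}-\frac{2x_\mu x_\nu}{x^2}\right),\qquad
w_\mu=-(d-2)\frac{x_\mu}{x^2}.
\end{align}
By Eq.~(\ref{transverse}), the vertices are unchanged when $\partial_\mu\zeta$ is replaced by $\chi_\mu$. The three terms of Eq.~(\ref{vertex}) then contain different numbers of $\chi$ fields and cannot interfere. Wick's theorem gives
\begin{align}
\langle0|T\,\mathscr L_n(x)\mathscr L_n(y)|0\rangle=G^n\left[\ip A{A'}+W_{\mu\nu}\ip{B^\mu_a}{B'^\nu_a}+2W_{\mu\nu}W^{\mu\nu}\ip{C_{ab}}{C'_{ab}}\right],
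\label{wick}
\end{align}
where a prime denotes the background at $y$, and $W_{\mu\nu}W^{\mu\nu}=d(d-2)^2/x^4$.

All three kernels are derivatives of $G^n\propto(x^2)^{-\alpha}$, with $\alpha=n(d-2)/2$. Indeed,
\begin{align}
\partial_\mu\partial_\nu G^n=\left[4\alpha(\alpha+1)\frac{x_\mu x_\nu}{x^4}-2\alpha\frac{\eta_{\mu\nu}}{x^2}\right]G^n,\qquad
\Box G^n=\frac{nL(d-2)^2}{x^2}G^n .
\end{align}
Combining these relations, and applying $\Box$ once more to the second, gives
\begin{align}
G^nW_{\mu\nu}&=a_n\left(\frac n{2L}\eta_{\mu\nu}\Box-\partial_\mu\partial_\nu\right)G^n, &
a_n&=\frac1{n(\alpha+1)},\nonumber\\
\frac{(d-2)^2}{x^4}G^n&=b_n\Box^2G^n, &
b_n&=\frac1{2nL(\alpha+1)(2\alpha+4-d)} .
\label{kernels}
\end{align}
In four dimensions $a_n=1/[n(n+1)]$ and $b_n=1/[4n^2(n^2-1)]$. The only integral needed is the Fourier transform of a power,
\begin{align}
\Pi_n(p^2)&=i\int\rd^dx\,e^{ipx}G^n
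=\frac{\Gamma(d/2-1)^n\,\Gamma(d/2-\alpha)}{(4\pi)^{Ld/2}\,\Gamma(\alpha)}(-p^2-i0)^{\alpha-d/2}\nonumber\\
&=\frac{(p^2)^{L-1}}{(16\pi^2)^L(L-1)!\,L!}\left[\frac1{L\epsilon}-\ln(-p^2-i0)+{\rm const}+O(\epsilon)\right],
\label{Pi}
\end{align}
with the renormalization scale set to one. The volume of massless $n$-body phase space is $2\,{\rm Im}\,\Pi_n$.

Substitute Eqs.~(\ref{wick}) and (\ref{kernels}) into Eq.~(\ref{banana}). Replacing $\partial_\mu$ by $\DD_\mu$, in any ordering, changes the result only at third order. Thus, for every manifold and every $L\ge1$, the second-order effective action is
\begin{align}
\boxed{\begin{aligned}
\Gamma^{(L)}=\frac12\int\rd^dx\,\bigg[&\ip A{\Pi_nA}
+a_n\ip{B^\mu_a}{\Pi_n\left(\frac n{2L}\eta_{\mu\nu}\DD^2-\DD_\mu\DD_\nu\right)B^\nu_a}\\
&+2d\,b_n\ip{C_{ab}}{\Pi_n\DD^4C_{ab}}\bigg],
\end{aligned}}
\label{main}
\end{align}
where $\Pi_n=\Pi_n(-\DD^2)$. This expression is exact in $d$. It has only a simple pole in $\epsilon$,
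\begin{align}
\Gamma^{(L)}_{\rm div}=\frac1{2\epsilon\,(16\pi^2)^L(L!)^2}\int\rd^4x\,\bigg[&\ip A{(-\DD^2)^{L-1}A}
+\frac2{n^2(n^2-1)}\ip{C_{ab}}{(-\DD^2)^{L+1}C_{ab}}\nonumber\\
&+\frac1{n(n+1)}\ip{B^\mu_a}{(-\DD^2)^{L-1}\left(\frac n{2L}\eta_{\mu\nu}\DD^2-\DD_\mu\DD_\nu\right)B^\nu_a}\bigg],
\label{div}
\end{align}
and the minimal subtraction counterterm is $-\Gamma^{(L)}_{\rm div}$. The following cases illustrate and test the formula.

\begin{itemize}
\item {\bf One loop:} Here $\|A\|^2=\frac12{\rm tr}X^2$, and $N^\mu_{ab}(\eta_{\mu\nu}\Box-\partial_\mu\partial_\nu)N^\nu_{ab}$ integrates by parts to $\frac12{\rm tr}\,Y_{\mu\nu}Y^{\mu\nu}$. Equation~(\ref{div}) becomes Eq.~(\ref{oneloop}).

\item {\bf Two loops:} With $A=A_{abc}\zeta^a\zeta^b\zeta^c$ and $B^\mu_a=B^\mu_{a|bc}\zeta^b\zeta^c$, the counterterm is
\begin{align}
\mathscr L^{(2)}_{\rm ct}=\frac1{(16\pi^2)^2\epsilon}\left[-\frac34(\DD_\mu A_{abc})^2+\frac1{64}(\DD^2B^\mu_{a|bc})^2-\frac1{48}(\DD_\nu\DD_\mu B^\mu_{a|bc})^2\right].
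\end{align}
These are the coefficients $a_{1,1}$, $a_{5,1}$ and $a_{5,2}$ in Table~5 of Ref.~\cite{JMNP1}. The other counterterms of that reference are of third or higher order.

\item {\bf Three loops:} In the same tensor notation, the first new case is
\begin{align}
\mathscr L^{(3)}_{\rm ct}=-\frac1{(16\pi^2)^3\epsilon}\bigg[&\frac13(\DD^2A_{abcd})^2-\frac1{360}(\DD_\nu\DD^2B^\mu_{a|bcd})^2\nonumber\\
&+\frac1{240}(\DD^2\DD_\mu B^\mu_{a|bcd})^2+\frac1{4320}(\DD^4C_{ab|cd})^2\bigg].
\end{align}

\item {\bf Unitarity at any loop order:} Take the metric $\rd h^2+(1+2\xi h^n/n!)\,\rd\pi^2$ with $n\ge3$, and write $\zeta=(h,\pi)$, $\tilde\zeta=(-\pi,h)$. For two incoming $h$ particles of total momentum $P$, with $P^2=s$, Eq.~(\ref{ABC}) gives
\begin{align}
A=-\frac{\xi s}{n!}\pi^2h^{n-2},\qquad
B^\mu_a=\frac{2i(n-1)\xi}{n!}P^\mu\pi h^{n-3}\tilde\zeta_a,\qquad
C_{ab}=\frac{(n-3)\xi}{(n-1)!}h^{n-4}\tilde\zeta_a\tilde\zeta_b .
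\end{align}
In $d=4$, the three terms of Eq.~(\ref{main}) contribute to the coefficient of $\Pi_n(s)$ in $hh\to hh$ as
\begin{align}
\frac{2\xi^2s^2}{n(n-1)(n+1)!}\big[(n+1)+(n-1)+(n-3)\big]=\frac{6\xi^2s^2}{n\,(n+1)!}.
\end{align}
Independently, the tree amplitude for $hh\to\pi\pi h^{n-2}$ is $-\xi s_{\pi\pi}$, and the phase space average of $s_{\pi\pi}^2$ is $12s^2/[n^2(n^2-1)]$. Dividing by the symmetry factor $2\,(n-2)!$ gives the same result, as the optical theorem requires.
\end{itemize}

\section{Scattering Amplitudes}\label{sec:amp}

We now set $V$ and the gauge fields to zero, which isolates the terms that grow fastest with energy. Define the polynomials
\begin{align}
R^{[m]}_{abcd}(\zeta)=\frac1{m!}\nabla_\zeta^mR_{abcd}\Big|_{\rm vacuum}.
\end{align}
In normal coordinates at the vacuum, $g_{ab}=\delta_{ab}+\gamma_{ab}$ with $\gamma=O(\phi^2)$, and to first order
\begin{align}
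R_{abcd}=\frac12\left(\partial_b\partial_c\gamma_{ad}+\partial_a\partial_d\gamma_{bc}-\partial_a\partial_c\gamma_{bd}-\partial_b\partial_d\gamma_{ac}\right).
\label{linR}
\end{align}
A two-vertex graph for $ij\to kl$ is scaleless unless each vertex has two external legs. The vertex that absorbs particles $i,j$ with momenta $p_1,p_2$ is $e^{-iPx}\mathcal O_{ij}$, where $P=p_1+p_2$ and
\begin{align}
\mathcal O_{ij}=\frac12\partial_i\partial_j\gamma_{ab}\,\partial\zeta^a\!\cdot\partial\zeta^b
-i\left(p_1^\mu\partial_j\gamma_{ib}+p_2^\mu\partial_i\gamma_{jb}\right)\partial_\mu\zeta^b-\frac s2\gamma_{ij}.
\end{align}
Write $p_{1,2}=(P\pm q)/2$, and remove the factors $P^\mu$ and $s$ by integrating by parts. Terms with $\Box\zeta$ produce tadpoles and can be dropped. By Eq.~(\ref{linR}), the terms without $q$ combine into $-R_{iajb}\,\partial\zeta^a\!\cdot\partial\zeta^b$.

The remaining term is $-\frac i2q^\mu E_b\,\partial_\mu\zeta^b$, where $E_b=\partial_j\gamma_{ib}-\partial_i\gamma_{jb}$ obeys $\partial_aE_b-\partial_bE_a=2R_{ijab}$. For the part of $E_b$ of degree $n-1$, Euler's theorem gives
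\begin{align}
nE_b-\partial_b(\zeta\cdot E)=2\beta_b,\qquad \beta_b\equiv\zeta^aR^{[n-2]}_{ijab}.
\label{euler}
\end{align}
The gradient does not contribute, since $q\cdot P=0$. The vertex with $n$ quantum fields is therefore
\begin{align}
\mathcal O_{ij}=-T_{ab}\,\partial\zeta^a\!\cdot\partial\zeta^b-\frac in\,q^\mu\beta_b\,\partial_\mu\zeta^b,\qquad
T_{ab}=\frac12\left(R^{[n-2]}_{iajb}+R^{[n-2]}_{ibja}\right).
\label{Oij}
\end{align}
Its two terms have angular momentum $J=0$ and $J=1$, and do not interfere.

The $J=1$ term is of type $B$, because $\zeta^b\beta_b=0$. The curl of Eq.~(\ref{euler}) is $\partial_a\beta_b-\partial_b\beta_a=nR^{[n-2]}_{ijab}$, so that
\begin{align}
\ip{\beta_b}{\beta'_b}=\ip{R^{[n-2]}_{ijab}}{\partial_a\beta'_b}=\frac n2\ip{R^{[n-2]}_{ijab}}{R^{[n-2]}_{klab}},
\label{beta}
\end{align}
where primes now refer to the outgoing pair, and $q\cdot q'=u-t$. In the $J=0$ term, Eq.~(\ref{shift}) produces pieces with two, one and no $\chi$ fields. Their kernels are $G^n$ times $2W_{\mu\nu}W^{\mu\nu}$, $-4w^\mu W_{\mu\nu}w^\nu$ and $(w^2)^2$, all proportional to $G^n/x^4$. Equation~(\ref{kernels}) then gives the second-order $L$-loop amplitude
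\begin{align}
\mathcal A^{(L)}_{ij\to kl}=\Pi_n(s)\left[s^2f^{(0)}_{ij,kl}+s(t-u)f^{(1)}_{ij,kl}\right]+(j\leftrightarrow k,\ s\leftrightarrow t)+(j\leftrightarrow l,\ s\leftrightarrow u),
\label{amp}
\end{align}
with
\begin{align}
f^{(0)}_{ij,kl}&=b_n\left[2d\ip{T_{ab}}{T'_{ab}}+4(d-2)\ip{\zeta^aT_{ab}}{\zeta^cT'_{cb}}+(d-2)^2\ip{\zeta^a\zeta^bT_{ab}}{\zeta^c\zeta^eT'_{ce}}\right],\nonumber\\
f^{(1)}_{ij,kl}&=\frac{a_n}{4L}\ip{R^{[L-1]}_{ijab}}{R^{[L-1]}_{klab}} .
\label{ff}
\end{align}
We draw three consequences.

\emph{The divergence never cancels.} Let $f_J=\sum_{ij}f^{(J)}_{ij,ij}$ in $d=4$, and let $\|R^{[m]}\|^2$ include the sum over all four indices. The cyclic identity gives $\sum_{ijab}\|T_{ab}\|^2=\frac34\|R^{[L-1]}\|^2$, so
\begin{align}
f_1=\frac{\|R^{[L-1]}\|^2}{4n(n^2-1)},\qquad f_0\ge\frac6nf_1 .
\label{traces}
\end{align}
The pole of Eq.~(\ref{amp}), contracted with $\delta_{ik}\delta_{jl}$, is proportional to
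\begin{align}
(s^n+u^n)f_0+\left[s^{n-1}(t-u)+u^{n-1}(t-s)\right]f_1+O(t^n).
\end{align}
For even $n$ this equals $2s^n(f_0+f_1)$ at $t=0$. For odd $n$ its term linear in $t$ is $-s^{n-1}t\,[nf_0+(n-4)f_1]$. By Eq.~(\ref{traces}), neither vanishes unless $f_1=0$. Hence, for each $L$, the second-order amplitudes are all finite if and only if $R^{[L-1]}=0$.

\emph{The result is complete when $\MM$ is sufficiently flat at the vacuum.} Suppose that $L\ge2$ and that $\nabla^mR$ vanishes at the vacuum for all $m<L-1$. Every vertex then has at least $L+3$ legs, and the vertex with $L+3$ legs is linear in $R^{[L-1]}$. A four-point graph with $L'$ loops and $M$ vertices obeys $2L'+2\ge M(L+1)$. The first non-zero graphs thus have $M=2$ and $L'=L$, and Eq.~(\ref{amp}) is the entire amplitude through $L$ loops.

\emph{The total cross section measures a distance in field space.} The $s$-channel cut of Eq.~(\ref{amp}) gives the second-order cross section into $n$ scalars of any species,
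\begin{align}
\sigma_n(ij)=s\,{\rm Im}\,\Pi_n(s)\left[f^{(0)}_{ij,ij}+f^{(1)}_{ij,ij}\right],
\label{sigma}
\end{align}
with no sum on $i,j$. Let $\sigma=\sum_{ij}\sum_n\sigma_n(ij)$. Let $\ell$ be the radius of the largest complex ball $\zeta^\dagger\zeta<\ell^2$ in which $\sum_mR^{[m]}(\zeta)$ converges locally uniformly, and assume $0<\ell<\infty$. Then
\begin{align}
\limsup_{s\to\infty}\frac{\ln\sigma(s)}s=\frac1{(4\pi\ell)^2}.
\label{type}
\end{align}
To prove this, let $|Q|_{\max}$ be the maximum of a degree-$m$ polynomial on the unit sphere in $\mathbb C^N$. The norm $\|Q\|^2$ is $(m+N-1)!/(N-1)!$ times the mean of $|Q|^2$ on this sphere, by its representation as a Gaussian integral~\cite{Bargmann}. Together with the Cauchy--Schwarz inequality, this gives
\begin{align}
|Q|_{\max}^2\le\frac{\|Q\|^2}{m!}\le\binom{m+N-1}{m}|Q|_{\max}^2 .
\end{align}
The Cauchy--Hadamard formula then implies $\limsup\,(\|R^{[m]}\|^2/m!)^{1/m}=\ell^{-2}$. Multiplication by a component of $\zeta$ increases the norm by at most a factor $\sqrt{m+1}$, so $f_0+f_1$ equals $\|R^{[n-2]}\|^2$ up to factors bounded above and below by powers of $n$. By Eqs.~(\ref{Pi}) and (\ref{sigma}), $\sigma/s=\sum_me_ms^m/m!$ with $e_m\ge0$ and $\limsup e_m^{1/m}=(4\pi\ell)^{-2}$. This limit is the exponential type of the series~\cite{Boas}. Since $e_m\ge0$, the type is attained along the positive axis, which proves Eq.~(\ref{type}).

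\section{Application to HEFT}\label{sec:heft}

With custodial symmetry, the HEFT metric is $\rd h^2+v^2F(h)^2\rd\Omega_3^2$, where $F=1+\sum_{m\ge1}c_m(h/v)^m/m!$. The SM has $F=1+h/v$. The sectional curvature in the Goldstone directions is~\cite{AJM}
\begin{align}
\KK=\frac{1-v^2F'^2}{v^2F^2},\qquad v^2\KK\big|_{h=0}=1-c_1^2\equiv\mathfrak r_4 .
\end{align}
The metric is conformally flat. It equals $e^{2\psi(\rho)}\rd\phi\cdot\rd\phi$, with $\rho^2=\phi\cdot\phi$, if $\rd h=e^\psi\rd\rho$ and $vF=e^\psi\rho$. These conditions give $vF'=1+\rho\psi'$. Placing the vacuum at $\rho=v$, we have $\rho=v+h$ at zeroth order, and at first order
\begin{align}
\partial_a\psi=-\frac12\phi_a\KK .
\label{psi}
\end{align}
Equation~(\ref{linR}) with $\gamma_{ab}=2\psi\,\delta_{ab}$ gives
\begin{align}
(K_m)_{ab}=-(m+2)!\,\delta_{ab}S+(m+1)!\,(\zeta_a\partial_bS+\zeta_b\partial_aS)-m!\,\zeta^2\partial_a\partial_bS,
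\label{KHEFT}
\end{align}
where $S(\zeta)$ is the term of degree $m+2$ in the Taylor series of $\psi(\phi+\zeta)$. Equations~(\ref{ABC}), (\ref{main}) and (\ref{KHEFT}) give the second-order effective action of HEFT at any loop order, for arbitrary $F$ and $V$.

For $W_L$ scattering, write $\zeta=(\bm\pi,h)$ at the vacuum, so that $\rho^2=(v+h)^2+\bm\pi^2$. The inner products in Eq.~(\ref{ff}) are finite sums over monomials. We evaluate them for the $J=1$ wave of $\pi_1\pi_2$, which has custodial isospin one. By Eq.~(\ref{psi}), $E_b=(\delta_{2b}\pi_1-\delta_{1b}\pi_2)\KK$, so $\zeta\cdot E=0$ and $\beta_b=nE_b/2$. Equations~(\ref{beta}) and (\ref{ff}) give, in $d=4$,
\begin{align}
f^{(1)}_{12,12}=\frac{\NN_{n-2}}{4(n^2-1)},\qquad \NN_m=\big\|\pi_1\KK^{[m]}\big\|^2,
\label{f1}
\end{align}
where $\KK^{[m]}$ is the Taylor term of degree $m$. With $y=\bm\pi^2/2$, the polynomials $\pi_1h^jy^r$ are orthogonal. The adjoint of $y$ is $\frac12\partial_{\bm\pi}^2$, which maps $\pi_1y^r$ to $r(r+\frac32)\pi_1y^{r-1}$. Their squared norms are therefore $j!\,r!\,(5/2)_r$, where $(a)_r$ is the rising factorial. Since $\partial_y=\rho^{-1}\partial_\rho$,
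\begin{align}
\NN_m=\sum_{j+2r=m}\frac{(5/2)_r}{j!\,r!}\left[\partial_\rho^{\,j}\left(\frac1\rho\partial_\rho\right)^{r}\KK\right]^2_{\rho=v}.
\label{Nm}
\end{align}
The term $(j,r)$ comes from states with $j$ Higgs bosons and $2r+2$ Goldstone bosons. The $s$-channel $J=1$ logarithm at $L$ loops is
\begin{align}
\mathcal A^{(L)}(\pi_1\pi_2\to\pi_1\pi_2)\supset-\frac{\NN_{L-1}\,s^L(t-u)}{4(L+2)(L!)^2(16\pi^2)^L}\ln(-s).
\end{align}
With $\delta=c_1-1$, the coefficients through three loops are
\begin{align}
\NN_0=\frac{4\delta^2}{v^4},\qquad
\NN_1=\frac{4(c_2-2\delta)^2}{v^6},\qquad
\NN_2=\frac{2(c_3-4c_2+6\delta)^2+10(c_2-2\delta)^2}{v^8}.
\end{align}
Three classes of theories are of particular interest.

\begin{itemize}
\item {\bf Symmetric spaces:} Here $\nabla R=0$, and Eq.~(\ref{amp}) vanishes for $L\ge2$. For the sphere $O(5)/O(4)$, $c_2=c_3=2\delta$ at first order, and indeed $\NN_1=\NN_2=0$. The $L$-loop amplitude is then of order $R^{L+1}$, and its leading logarithm is that of Ref.~\cite{PV}.

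\item {\bf Singular curvature:} By Eqs.~(\ref{linR}), (\ref{psi}) and (\ref{f1}), $\ell$ is the radius of convergence of $\KK$ as a function of four complex fields. Suppose that $\KK$ is analytic in $\rho^2$, except for a power or logarithmic singularity at a real value $\rho_*^2\le v^2/4$. On the singular surface $(v+h)^2+\bm\pi^2=\rho_*^2$,
\begin{align}
|h|^2+\bm\pi^\dagger\bm\pi\ge|h|^2+{\rm Re}\left[(v+h)^2-\rho_*^2\right]=({\rm Re}\,h)^2+(v+{\rm Re}\,h)^2-\rho_*^2\ge\frac{v^2}2-\rho_*^2 .
\end{align}
Equality holds for $h=-v/2$ and imaginary $\bm\pi$, so
\begin{align}
\ell^2=\frac{v^2}2-\rho_*^2 .
\end{align}
For a singularity at the $O(4)$ invariant point, $\ell=v/\sqrt2$, whereas the radius of convergence in $h$ used in Ref.~\cite{CCLS} is $v$. Including Goldstone bosons in the final state doubles the exponent of the cross section.

\item {\bf A cone:} If $F=1+c_1h/v$, then $\KK=\mathfrak r_4/\rho^2$ at first order, and all sums can be done. The bracket in Eq.~(\ref{Nm}) is $\pm\mathfrak r_4\,2^rr!\,(m+1)!/[(2r+1)!\,v^{m+2}]$. For $m\ge1$ this gives
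\begin{align}
\NN_m=\frac{\mathfrak r_4^2\,(m+1)!}{3v^{2m+4}}\sum_r(2r+3)\binom{m+1}{2r+1}=\frac{\mathfrak r_4^2\,(m+1)!\,(m+5)\,2^{m-1}}{3v^{2m+4}} .
\end{align}
With $z=s/(8\pi^2v^2)$, the inelastic $J=1$ cross section from Eq.~(\ref{sigma}) is
\begin{align}
\frac s{12\pi}\sigma^{J=1}_{\rm inel}&=\frac{\pi^2\mathfrak r_4^2}{72}\sum_{n\ge3}\frac{n(n+3)}{(n+1)!}z^n\nonumber\\
&=\frac{\pi^2\mathfrak r_4^2}{72}\left[\left(z+2-\frac2z\right)e^z+\frac2z-2z-\frac53z^2\right].
\label{cone}
\end{align}
The exponent agrees with Eq.~(\ref{type}) for $\ell=v/\sqrt2$. Unitarity requires the left side to be at most one. For $|\mathfrak r_4|=10^{-2}$, Eq.~(\ref{cone}) reaches this value at $z\simeq8.8$, or $\sqrt s\simeq6.5$\,TeV, far below the estimate $4\pi v/\sqrt{|\mathfrak r_4|}\simeq31$\,TeV of Ref.~\cite{AJM}. Like any perturbative unitarity bound, this marks the energy by which higher orders or new states must become important. The dependence on $\mathfrak r_4$ is logarithmic, as found for multi-Higgs production in Refs.~\cite{FR,CCLS}.
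\end{itemize}

\section{Conclusions}

The geometric one-loop formula of HEFT extends to every loop order at second order in the curvature and the potential. The $L$-loop effective action, Eq.~(\ref{main}), is a sum of three quadratic forms with a single form factor. It determines the two-body amplitudes in terms of $\nabla^{L-1}R$ and the inclusive cross sections at any multiplicity. The growth of the total cross section is fixed by the distance to the nearest complex singularity of the curvature.

For a deformation $F=1+h/v+\xi f(h/v)$ with small $\xi$, these are the leading high-energy terms at each loop order, and the omitted ones carry another power of $\xi$. This suppression is absent when the curvature is nearly constant, as in composite Higgs models. The third-order terms, which include graphs with three vertices and subdivergences, remain to be computed for general $L$, as do graphs with gauge bosons or fermions in the loops.

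\end{document}
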